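\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\WD}{\textsc{WeightedDelivery}\xspace}
\newcommand{\cost}{\textnormal{\textsc{cost}}}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}}

\title{A Short Proof that the Benefit of Collaboration is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a team of mobile agents that has to bring $m$ messages from their
sources to their targets in an undirected graph. The agents have a common
carrying capacity, but each has its own starting node and its own energy cost
per unit of distance. B\"artschi et al.\ (STACS 2017) proved that forbidding
handovers between agents at most doubles the minimum total energy, and that the
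factor two cannot be lowered: the \emph{benefit of collaboration} is~2.

We give a short proof of this theorem for every capacity. The recursive
tour-building procedures of the original proof, together with their analysis,
are replaced by one induction that removes the last move of a schedule. We also
give short proofs of the version without intermediate drop-offs, and we recover
from it the $(4\max\frac{w_i}{w_j})$-approximation for unit capacity.
\end{abstract}

\section{Introduction}

When several robots share a delivery job, passing parcels from one robot to
another can save energy. An economical robot can take over from a wasteful one,
and parcels with a common destination can be gathered on one vehicle. Handovers
also make a plan harder to find and to execute, so one would like to know how
much is lost by doing without them.

B\"artschi, Chalopin, Das, Disser, Graf, Hackfeld and Penna~\cite{BCD17} posed
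this question for a problem they named \WD, and showed that the worst-case loss
is a factor of exactly~$2$. The idea behind their upper bound is simple: in each
connected piece of an optimal solution, the cheapest agent repeats all moves by
itself, walking along each of them once in either direction. The hard part is
the order of this walk. An arbitrary Eulerian tour may send the agent along a
move whose load has not arrived yet. We show that a valid order can be found by
a short induction.

\subparagraph{Our Model.}
We use the model of~\cite{BCD17}. Let $G=(V,E)$ be a connected undirected graph
with nonnegative edge lengths, and let $d_G$ be its distance function. Agent
$a_j$, for $1\le j\le k$, starts at node $p_j$ and has \emph{weight} $w_j>0$.
Message $i$, for $1\le i\le m$, starts at node $s_i$ and has target $t_i$. We
assume $s_i\ne t_i$, since otherwise the message is already delivered.

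A \emph{schedule} is a finite sequence of steps. In one step, an agent picks up
a message lying at its current node, drops a message there, or makes a
\emph{move}, i.e., crosses one edge with the messages it holds. A schedule $S$
is \emph{feasible} if no agent ever holds more than
$\kappa\in\{1,2,\dots\}\cup\{\infty\}$ messages and every message finally lies
at its target. If $a_j$ travels a total distance $d_j$, then
$\cost(S)=\sum_j w_jd_j$. We write $\OPT$ for a feasible schedule of minimum
cost. (In~\cite{BCD17} only pick-ups and drop-offs are listed, with shortest
paths understood in between. This gives the same minimum costs. Handovers inside
edges are covered by subdividing the edges.)

A schedule is \emph{without collaboration} if each message is carried by only
one agent. That agent may set the message down and collect it again later. The
\emph{benefit of collaboration} of an instance is the minimum cost of a feasible
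schedule without collaboration, divided by $\cost(\OPT)$.

\subparagraph{Our Contribution.}
In Section~\ref{sec:collaboration} we prove that the benefit of collaboration is
at most~$2$ for all graphs, weights and capacities (Theorem~\ref{thm:upper}),
and that this is tight. The new ingredient is Lemma~\ref{lem:tour}, a statement
about directed graphs with ordered arcs that mentions neither messages nor
capacities. The lemma and the theorem are proved from first principles. For
$\kappa\in\{1,\infty\}$ we then show that the same bound holds even if messages
may not be set down on the way.

In Section~\ref{sec:approx} we add the brief step from the latter result to the
approximation algorithm of~\cite{BCD17}. All theorems below are due
to~\cite{BCD17}; our contribution lies in the proofs. We do not revisit the
hardness results of that paper or its sharper bounds for a bounded number of
messages.

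\subparagraph{Related Work.}
The upper bound is Theorem~5 of~\cite{BCD17}, and it is proved in the full
version of that paper. The proof first makes every message follow a simple
path. It then builds closed tours with a procedure that calls a second,
recursive procedure to fetch missing messages. Three claims establish that the
recursion never runs into a circular dependence, that a finished tour leaves a
valid instance behind, and that the tours can be spliced together. We keep the
outer frame of that proof, namely the multigraph of moves, its doubling, and the
choice of a cheapest agent in each component. The preprocessing, both
procedures and all three claims are replaced by Lemma~\ref{lem:tour}. Splicing
closed walks goes back to Hierholzer~\cite{Hie73}, and splicing at a last visit
also occurs in~\cite{BCD17}. We know of no other proof for general capacity.
Chapter~4 of Hackfeld's thesis~\cite{Hac} is also about energy-efficient
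delivery, but we have not been able to compare our argument with its text.

For unit capacity, B\"artschi, Graf and Penna~\cite{BGP17} used the factor~$2$
to design truthful mechanisms. Erlebach, Luo and Zhang~\cite{ELZ26} studied
unit-capacity drones that minimize the sum of their completion times. They gave
a short detour argument that removes handovers at a loss of a factor~$3$, and a
constant-factor approximation algorithm. Treating a delivery as a prescribed arc
of an Eulerian tour, as we do for $\kappa=1$, is familiar from the work of
Frederickson, Hecht and Kim on the stacker-crane problem~\cite{FHK78}.

\section{Collaboration}
\label{sec:collaboration}

We begin with an instance in which handovers save almost half of the energy, and
then show that they never save more than half.

\subsection{Lower Bound on the Benefit of Collaboration}

The following example is the star from~\cite[Theorem~3]{BCD17}, stripped of its
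subdivisions and its varying weights. It gives a weaker bound for each
fixed~$m$, but the same limit.

\begin{theorem}\label{thm:lower}
For every $m$ and every $\kappa\ge m$ there is an instance with $m$ messages
whose benefit of collaboration is at least $2m/(m+1)$. Hence no constant smaller
than~$2$ bounds the benefit of collaboration in general.
\end{theorem}

\begin{proof}
Take a star with unit edge lengths and leaves $s_1,\dots,s_m,t$. At each $s_i$
place an agent of weight~$1$ and a message with target~$t$. If every agent brings
its message to the center and one agent takes them all to~$t$, the cost is $m+1$.

An agent that delivers $q\ge1$ messages alone has to cross the edges at their
sources twice each, except for at most one edge at its own starting node, which
it crosses at least once. It also crosses the edge to~$t$, so it pays at
least~$2q$. Every feasible schedule without collaboration thus costs at
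least~$2m$.
\end{proof}

\subsection{Upper Bounds on the Benefit of Collaboration}

Connectivity and components of directed multigraphs are understood without
regard to directions. Let $H$ be a finite directed multigraph whose arcs are
linearly ordered by~$<$, and let $r$ be a node. An \emph{$r$-tour} of $H$ is a
walk from $r$ to $r$ that traverses each arc exactly once forwards and exactly
once backwards, and satisfies the following condition:
\begin{quote}
$(*)$\quad If $e<f$ and $e$ ends where $f$ starts, then $e$ is traversed
forwards before $f$ is traversed forwards.
\end{quote}

\begin{lemma}\label{lem:tour}
If $H$ is connected, then it has an $r$-tour for every node $r$.
\end{lemma}

\begin{proof}
We use induction on the number of arcs. If there are none, the walk stays
at~$r$. Otherwise let $f=(u,v)$ be the last arc. The graph $H-f$ has one or two
components, and by induction each has a tour from any of its nodes. Let $W$ be
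an $r$-tour of the component containing~$r$; it visits every node of that
component. We insert one detour into~$W$.
\begin{enumerate}
\item If $W$ visits $u$, then at its \emph{last} visit to $u$ we go forwards
along $f$, follow a $v$-tour of the other component if there is one, and return
backwards along~$f$.
\item Otherwise $W$ visits $v$, and $u$ lies in the other component. At any
visit to $v$ we go backwards along $f$, follow a $u$-tour of the other
component, and return forwards along~$f$.
\end{enumerate}
The resulting walk traverses each arc once in each direction. Two arcs of $H-f$
that share a node lie in the same component, so they inherit $(*)$ from its
tour. As $f$ is the last arc, it only remains to check that the arcs of $H-f$
ending at $u$ are traversed forwards before $f$ is. In Case~1 this holds because
$W$ does not enter $u$ after the detour. In Case~2 it holds because the whole
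$u$-tour precedes the forward traversal of~$f$.
\end{proof}

The main theorem follows by applying the lemma to the moves of a schedule,
ordered by time.

\begin{theorem}\label{thm:upper}
For every instance of \WD, with any capacity $\kappa$, there is a feasible
schedule $S$ without collaboration such that $\cost(S)\le 2\cdot\cost(\OPT)$.
Moreover, all agents end $S$ at their starting nodes.
\end{theorem}

\begin{proof}
Let $H$ be the directed multigraph on $V$ with one arc for each move of $\OPT$,
ordered as in $\OPT$. An arc $e$ has the length of the edge crossed, and $M_e$
denotes the set of messages carried during the move, so $|M_e|\le\kappa$. The
arcs with $i\in M_e$, taken in order, form a walk $P_i$ from $s_i$ to $t_i$.
Likewise, the moves of $a_j$ form a walk starting at $p_j$. Each of these walks
stays within one component of~$H$.

For each component $C$ that has an arc, choose an agent $a_j$ of least weight
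among those that move in~$C$. Then $p_j$ lies in $C$, and different components
get different agents. In $S$, this agent follows a $p_j$-tour of $C$, which
exists by Lemma~\ref{lem:tour}. When it traverses an arc $e$ forwards, it picks
up $M_e$ at the start of $e$ and drops $M_e$ at the end. When it traverses an
arc backwards, it carries nothing. All other agents stay where they are.

By $(*)$, any two consecutive arcs of $P_i$ are traversed forwards in their
original order, and message $i$ is moved on no other occasion. It is therefore
in place whenever it is to be picked up, and it ends at $t_i$. Only the agent
chosen for the component of $P_i$ carries it, and no load exceeds~$\kappa$.
Finally, $S$ pays for each arc twice, at a weight no larger than that of the
agent who made this move in $\OPT$. Thus $\cost(S)\le 2\cdot\cost(\OPT)$.
\end{proof}

\subparagraph{No Intermediate Dropoffs.}
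For the two extreme capacities, each message can stay on board until it is
delivered~\cite[Theorem~7]{BCD17}. We use Euler's theorem in its directed form:
if a finite directed multigraph is connected and every node has equal in- and
out-degree, then from every node there is a closed directed walk that uses each
arc exactly once (see, e.g.,~\cite{BJG09}).

\begin{theorem}\label{thm:direct}
If $\kappa\in\{1,\infty\}$, the schedule $S$ in Theorem~\ref{thm:upper} can be
chosen so that each message is picked up exactly once and dropped exactly once.
\end{theorem}

\begin{proof}
For $\kappa=\infty$, take the schedule constructed above and let the agent hold
each message from its first pick-up until its last drop-off.

For $\kappa=1$, keep $H$, the walks $P_i$ and the chosen agents. The walks $P_i$
are now arc-disjoint. In each component $C$, add a reversed copy of every arc,
which makes all in-degrees equal to the out-degrees. Then replace each $P_i$ in
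$C$ by a single new arc $(s_i,t_i)$ of length $d_G(s_i,t_i)$. This preserves the
equality of degrees and does not increase the total length. The graph stays
connected, since all reversed copies remain. The agent chosen for $C$ follows an
Eulerian tour from its starting node. On the new arc $(s_i,t_i)$ it carries
message $i$ along a shortest path, and on all other arcs it carries nothing. It
travels at most twice the length of $C$, so the cost is bounded as before.
\end{proof}

\section{Approximation Algorithm}
\label{sec:approx}

For completeness, we derive the approximation guarantee
of~\cite[Theorem~13]{BCD17}. The algorithm and this last step of its analysis
are those of~\cite{BCD17}. Let $w_{\max}$ and $w_{\min}$ be the largest and the
smallest weight.

\begin{theorem}\label{thm:approx}
For $\kappa=1$, a feasible schedule of cost at most
$4\frac{w_{\max}}{w_{\min}}\cdot\cost(\OPT)$ can be computed in polynomial time.
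\end{theorem}

\begin{proof}
Consider the complete graph on the $k+2m$ points $p_j,s_i,t_i$, regarded as
distinct, with edge lengths given by $d_G$. Call a spanning forest
\emph{admissible} if it contains every edge $\{s_i,t_i\}$ and each of its trees
contains exactly one~$p_j$. After identifying all $p_j$ and contracting the
edges $\{s_i,t_i\}$, the admissible forests are precisely the spanning trees. So
we can compute a shortest admissible forest, of length $L$ say, in polynomial
time. Each agent walks around its own tree, crossing every edge once in each
direction, and carries message $i$ when it crosses from $s_i$ to~$t_i$. This
schedule is feasible and costs at most $2w_{\max}L$.

In the schedule $S$ of Theorem~\ref{thm:direct}, agent $a_j$ delivers its
messages $i_1,i_2,\dots$ one after another, which defines a path
$p_j,s_{i_1},t_{i_1},s_{i_2},t_{i_2},\dots$ of length at most $d_j$. These $k$
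paths form an admissible forest. Hence
$w_{\min}L\le\cost(S)\le 2\cdot\cost(\OPT)$, and the bound follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BJG09}
J.~Bang-Jensen and G.~Gutin.
\emph{Digraphs: Theory, Algorithms and Applications}.
Second edition, Springer, 2009.

\bibitem{BCD17}
A.~B\"artschi, J.~Chalopin, S.~Das, Y.~Disser, D.~Graf, J.~Hackfeld and P.~Penna.
Energy-efficient delivery by heterogeneous mobile agents.
In \emph{STACS 2017}, LIPIcs 66, pages 10:1--10:14, 2017.
Full version: arXiv:1610.02361.

\bibitem{BGP17}
A.~B\"artschi, D.~Graf and P.~Penna.
Truthful mechanisms for delivery with agents.
arXiv:1702.07665, 2017.

\bibitem{ELZ26}
T.~Erlebach, K.~Luo and W.~Zhang.
Minimizing total travel time for collaborative package delivery with
heterogeneous drones.
arXiv:2602.19535, 2026.

\bibitem{FHK78}
G.~N. Frederickson, M.~S. Hecht and C.~E. Kim.
Approximation algorithms for some routing problems.
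\emph{SIAM Journal on Computing}, 7(2):178--193, 1978.

\bibitem{Hac}
J.~Hackfeld.
\emph{Efficient Graph Exploration}.
PhD thesis, TU Berlin.

\bibitem{Hie73}
C.~Hierholzer.
Ueber die M\"oglichkeit, einen Linienzug ohne Wiederholung und ohne
Unterbrechung zu umfahren.
\emph{Mathematische Annalen}, 6:30--32, 1873.

\end{thebibliography}

\end{document}
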